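\documentclass[11pt,english]{smfart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{exam}[equation]{Example}
\newtheorem{ntn}[equation]{Notation}
\newtheorem{rem}[equation]{Remark}
\newtheorem{caution}[equation]{Caution}
\numberwithin{equation}{subsection}

\newcommand{\iso}{\;\stackrel{\sim}{\to}\;}
\newcommand{\onto}{\twoheadrightarrow}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\mfh}{\mathfrak{h}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Sym}{\operatorname{Sym}}
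\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\Ver}{\mathrm{Ver}}

\begin{document}
\frontmatter
\title{A symmetric monoidal Freyd-Mitchell theorem and PBW counterexamples for restricted Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every small abelian symmetric monoidal category with right exact tensor product and enough flat objects embeds, exactly and fully faithfully, into the graded modules over an ordinary commutative ring. The embedding preserves the tensor product and the symmetry, and sends the unit to an idempotent ideal. This applies to super vector spaces, Verlinde categories, and Deligne's interpolation categories. As an application, every failure of the PBW theorem in such a category is reproduced, degree by degree, over a commutative ring. In characteristic $p$ it is reproduced by a restricted Lie algebra, which answers a question of Schedler.
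\end{abstract}

\begin{altabstract}
Toute petite cat\'egorie ab\'elienne mono\"idale sym\'etrique, \`a produit tensoriel exact \`a droite et ayant assez d'objets plats, se plonge de fa\c{c}on exacte et pleinement fid\`ele dans les modules gradu\'es sur un anneau commutatif. Le plongement respecte le produit tensoriel et la sym\'etrie, et envoie l'unit\'e sur un id\'eal idempotent. On en d\'eduit des alg\`ebres de Lie restreintes qui ne v\'erifient pas le th\'eor\`eme PBW, ce qui r\'epond \`a une question de Schedler.
\end{altabstract}

\maketitle
\tableofcontents
\mainmatter

\section{Introduction}

\subsection{PBW theorems over rings and in categories}
Schedler proved in \cite{Sch}, building on \cite{OG,St}, that the PBW morphism
\begin{equation}\label{pbwmap}
\Sym \g \onto \gr U\g
\end{equation}
is an isomorphism whenever the bracket of $\g$ comes from a pre-Lie product. He did so first for modules over an arbitrary commutative ring, and then in abelian symmetric monoidal categories.

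For general Lie algebras, \eqref{pbwmap} fails to be injective in both settings, apparently for unrelated reasons. Cohn's examples \cite{Cohn} have the usual symmetry, but are not flat. Lie superalgebras in characteristic three, and Etingof's examples \cite{Et} in the Verlinde categories $\Ver_p$, live in semisimple categories with an unusual symmetry.

This raises a basic question: how much more general than the tensor product of modules is an abstract symmetric tensor product? We show that, when there are enough flat objects, the only difference lies in the unit object.

\subsection{The embedding theorem}
\begin{ntn}
A \emph{tensor category} will mean an abelian symmetric monoidal category whose tensor product is additive and right exact in each variable. Its unit is $\one$ and its symmetry is $\beta$. An object $X$ is \emph{flat} if $X\otimes-$ is exact, and there are \emph{enough flat objects} if every object is a quotient of a flat one. Gradings never introduce signs, and morphisms of graded modules preserve degrees.
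\end{ntn}

Modules, supermodules, complexes, and symmetric sequences of modules over a commutative ring all have enough flat objects. So do sheaves of modules on a ringed space, and all rigid tensor categories.

\begin{thm}\label{mainthm}
Let $\cA$ be an essentially small tensor category with enough flat objects, and let $\kk=\End(\one)$. There exist a graded commutative ring $R=\bigoplus_{r\in\QQ_{\geq0}}R_r$ with $R_0=\kk$, and a $\kk$-linear functor $F$ from $\cA$ to $\QQ$-graded $R$-modules, such that:
\begin{enumerate}
\item[(i)] $F$ is exact and fully faithful;
\item[(ii)] there are natural isomorphisms
\begin{equation}\label{mu}
\mu_{X,Y}: F(X)\otimes_R F(Y)\iso F(X\otimes Y),
\end{equation}
compatible with associativity, which carry the flip $x\otimes y\mapsto y\otimes x$ to $F(\beta)$;
\item[(iii)] $F(\one)$ is the ideal $\mm:=R_{>0}$, and $\mu_{\one,Y}$ is the action of $\mm$ on $F(Y)$.
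\end{enumerate}
\end{thm}

In other words, $\cA$ is a full subcategory of graded modules, closed under kernels, cokernels, and tensor products. The following example shows how a sign can arise from the ordinary flip.

\begin{exam}\label{superexam}
Embed a Grassmann algebra into a larger one by sending each generator to a product of three new generators, and repeat indefinitely. Let $R$ and $M$ be the even and odd parts of the union. Then $R$ is commutative, $M\otimes_RM\neq0$, and $M$ is spanned by products $xyz$ of odd elements. For $w\in M$,
\[
xyz\otimes w=z\otimes xyw=zyw\otimes x=w\otimes zyx=-w\otimes xyz.
\]
So the flip acts on $M\otimes_RM$ by $-1$.
\end{exam}

Smallness is a mild restriction. In a locally small tensor category with enough flat objects, any set of objects lies in a full subcategory $\cA$ as in the theorem: add $\one$, and close up under finite sums, kernels, cokernels, tensor products, and chosen flat covers.

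The theorem therefore justifies computing with elements and pure tensors. Consider finite diagrams built from given objects and morphisms using tensor products, the symmetry, finite sums, kernels, and cokernels, but not the unit. The functor $F$ preserves and reflects their commutativity and exactness. Hence \emph{any implication between such properties that holds for modules over all commutative rings holds in every tensor category with enough flat objects}. By fullness, degree-preserving maps constructed on the module side also come from the category.

\begin{caution}\label{unitcaution}
One cannot require $F(\one)=R$. Such a functor would send the odd line over $\QQ$ to an invertible module, and the flip is the identity on the tensor square of an invertible module. Also, (ii) and (iii) give $\mm=\mm^2$. So, for $\cA\neq0$, the degrees must accumulate at zero, and $R$ cannot be noetherian.
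\end{caution}

\begin{rem}
The categories of \cite{Sch} are not assumed to have enough flat objects, and we do not remove this hypothesis. It is, however, necessary up to enlarging the category, since graded modules have enough flat objects. Thus a small tensor category admits a functor to graded modules satisfying (i) and (ii) if and only if it admits such a functor to some tensor category with enough flat objects.
\end{rem}

\subsection{Earlier embedding theorems}
The Freyd-Mitchell theorem \cite{Fr,Mi} embeds a small abelian category exactly and fully into modules over a ring, which is in general noncommutative. The closest monoidal analogue that we know is due to Ph\`ung H\^o Hai \cite{Hai}. He embeds small abelian monoidal categories with exact tensor product into \emph{bimodules}, by a right exact functor which is exact in the rigid case. As he points out, this target does not accommodate a symmetry.

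Deligne's theorems \cite{De90,De02} retain both the symmetry and the unit, and for this reason require hypotheses on dimensions or on growth. These exclude the interpolation categories $\operatorname{Rep}(GL_t)$ and $\operatorname{Rep}(S_t)$ of \cite{De07} for nonintegral $t$. The categories $\Ver_p$, for $p\geq5$, have no fiber functor to supermodules either.

Theorem \ref{mainthm} applies to all of these categories. After forgetting the grading, one may view $F$ as a fiber functor to almost modules over $(R,\mm)$, in the sense of Faltings and Gabber-Ramero \cite{GR}, without their flatness assumption on $\mm\otimes_R\mm$.

\subsection{PBW theorems and restricted Lie algebras}
As in \cite{Sch}, a Lie algebra in a tensor category is an object with a skew-symmetric bracket satisfying the Jacobi identity.

\begin{thm}\label{pbwthm}
Let $\cC$ be a locally small cocomplete tensor category with enough flat objects, in which filtered colimits are exact and $\otimes$ preserves colimits. Let $\g$ be a Lie algebra in $\cC$. There exist a commutative ring $R$ and a Lie algebra $\mfh$ over $R$, with $\{x,x\}=0$ for all $x\in\mfh$, such that:
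\begin{enumerate}
\item[(i)] for every $n$, the morphism $\Sym^n\g\to\gr_nU\g$ is an isomorphism if and only if $\Sym^n_R\mfh\to\gr_nU_R\mfh$ is;
\item[(ii)] if $\cC$ is $\FF_p$-linear, then $\mfh$ is a restricted Lie algebra over $R$.
\end{enumerate}
\end{thm}

Cohn's examples are based on an identity for $p$-th powers, so one might expect a $p$-th power operation to remove the obstruction. At the end of \cite{Sch}, Schedler asks whether \eqref{pbwmap} can fail to be injective for a restricted Lie algebra. By the theorem it can, and in every set of degrees that occurs for any Lie algebra in characteristic $p$. The appendix gives a finite example for each prime.

\subsection{Twisted coalgebras}
Example \ref{superexam} is a variant of the Grassmann envelope, the classical device for turning superalgebras into ordinary algebras (see, e.g., \cite{Ke}). In general we replace the Grassmann algebra by a version of the twisted coalgebras of \cite{Bar,Jo,St}. Its components $P_S$ are indexed by finite unions $S$ of intervals. An element of $F(X)$ supported on $S$ is a morphism $P_S\to X$, and elements with overlapping supports multiply to zero.

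The main step is that, after cutting an interval in half, \emph{one can factor all elements whose supports contain it through a single new element}. Repeating this forces \eqref{mu} to be bijective. Fullness follows by comparing an element with a new one supported far away from it.

Two ideas in the construction are classical. Exact functors are obtained from projective pro-objects, as in the proof of the Freyd-Mitchell theorem. Enlarging an algebra repeatedly until objects become trivial over it is the method of \cite{De90}.

\subsection{Outline of paper}
We proceed as follows:
\begin{enumerate}
\item We introduce coalgebras on intervals and three operations on them (\S\ref{coalgsec}).
\item We construct $R$ and $F$, and prove Theorem \ref{mainthm} (\S\ref{proofsec}).
\item We deduce Theorem \ref{pbwthm} (\S\ref{pbwsec}).
\end{enumerate}
The appendix uses only Lemma \ref{reslemma}, and can be read on its own.

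\section{Twisted coalgebras on intervals}\label{coalgsec}
In this section and the next, $\cA$ is as in Theorem \ref{mainthm}. We suppress associativity and unit constraints.

\subsection{Preliminaries on pro-objects}
Let $\cP$ be the category of pro-objects of $\cA$. We use the following standard facts, dual to those on ind-objects in \cite[Chapters 6, 8, 9]{KS}.
\begin{enumerate}
\item $\cP$ is the opposite of a Grothendieck category, and $\cA\to\cP$ is exact and fully faithful. In particular, cofiltered limits in $\cP$ are exact, $\cP$ has enough projectives, and every functor $\cP\to\cP$ that preserves limits has a left adjoint.
\item Every short exact sequence in $\cP$ is a cofiltered limit of short exact sequences in $\cA$.
\item The symmetric monoidal structure extends to $\cP$, so that $\otimes$ preserves cofiltered limits in each variable.
\end{enumerate}
It follows that $\cP$ is a tensor category, and that cofiltered limits of flat objects of $\cA$ are flat in $\cP$.

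\begin{lemma}\label{projflat}
Projective objects of $\cP$ are flat.
\end{lemma}
\begin{proof}
Any object $Q$ is the cofiltered limit of the objects $Y\in\cA$, taken over all arrows $Q\to Y$. If $Q$ is projective, each arrow lifts to a flat cover of $Y$ in $\cA$. So the arrows with $Y$ flat form a cofiltered subcategory, which computes the same limit.
\end{proof}

\begin{ntn}
Let $W\in\cP$ be the product of a set of representatives of the flat objects of $\cA$. Every flat object of $\cA$, in particular $\one$, is a direct summand of $W$. As a cofiltered limit of finite sums of flat objects, $W$ is flat. Hence $W\otimes-$ preserves all limits, and has a left adjoint $H$. We write
\[
\gamma:Z\to W\otimes H(Z)
\]
for the unit of the adjunction. Thus each $z:Z\to W\otimes Y$ has the form
\begin{equation}\label{adj}
z=(\Id\otimes c(z))\circ\gamma
\end{equation}
for a unique $c(z):H(Z)\to Y$. The map $c$ is additive, and $H$ preserves epimorphisms.
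\end{ntn}

\subsection{Coalgebras and refinements}
\begin{ntn}
An \emph{interval} is a set $[a2^{-n},(a+1)2^{-n})$, where $a,n\geq0$ are integers. A \emph{region} is a finite, possibly empty, union of intervals. We write $ST$ for the union of two regions only when they are disjoint. If $I$ is a finite set of disjoint intervals, an \emph{$I$-region} is a union of members of $I$.
\end{ntn}

\begin{defn}
An \emph{$I$-coalgebra} $P$ consists of objects $P_S\in\cP$, for all $I$-regions $S$, and morphisms $\Delta_{S,T}:P_{ST}\to P_S\otimes P_T$, such that
\begin{gather*}
P_\varnothing=\one,\qquad \Delta_{S,\varnothing}=\Id,\qquad \Delta_{T,S}=\beta\circ\Delta_{S,T},\\
(\Delta_{S,T}\otimes\Id)\circ\Delta_{ST,U}=(\Id\otimes\Delta_{T,U})\circ\Delta_{S,TU}=:\Delta_{S,T,U}.
\end{gather*}
It is \emph{flat} if all $P_S$ are flat.
\end{defn}

To construct a coalgebra, we will define $\Delta_{S,T}$ for one ordering of each pair and use $\beta$ for the other. Coassociativity then says that, for each triple, the three morphisms obtained by first separating $S$, $T$, or $U$ agree, after the factors are put in the same order.

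For disjoint $S$ and $T$, the \emph{product} of $x:P_S\to X$ and $y:P_T\to Y$ is
\begin{equation}\label{product}
x\cdot y:=(x\otimes y)\circ\Delta_{S,T}:P_{ST}\to X\otimes Y.
\end{equation}

\begin{defn}
A \emph{refinement} of $P$ is an $I'$-coalgebra $P'$, such that every $I$-region is an $I'$-region, together with epimorphisms $\pi_S:P'_S\onto P_S$ for all $I$-regions $S$. We require $\pi_\varnothing=\Id$ and $(\pi_S\otimes\pi_T)\circ\Delta'_{S,T}=\Delta_{S,T}\circ\pi_{ST}$.
\end{defn}

The maps $x\mapsto x\circ\pi_S$ are injective and preserve products, so we use the same letter for $x$ and its image. We now describe three ways to refine a coalgebra.

\subsection{Adding an interval}\label{addsec}
Let $j$ be an interval disjoint from all members of $I$. Put $I'=I\cup\{j\}$, and
\[
P'_S:=P_{S\setminus j},\qquad \Delta'_{S,T}:=\Delta_{S\setminus j,\,T\setminus j}.
\]
This is a refinement with $\pi=\Id$. Let $e:P'_j=\one\to\one$ be the identity. For every $I$-region $S$, multiplication by $e$ is a bijection
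\begin{equation}\label{multe}
\Hom(P_S,X)\iso\Hom(P'_{Sj},X).
\end{equation}

\subsection{Splitting an interval}
Let $i\in I$ have left half $u$ and right half $v$, and obtain $I'$ by replacing $i$ with $u$ and $v$. In this subsection, $A,B,C$ denote $I$-regions disjoint from $i$ and from each other. Put
\begin{equation}\label{splitdefn}
P'_A:=P_A,\qquad P'_{uA}:=W\otimes P_A,\qquad P'_{vA}:=H(P_{iA}),\qquad P'_{iA}:=P_{iA}.
\end{equation}
For pairs of $I$-regions we keep the old coproducts. The others are as follows:
\begin{enumerate}
\item[(a)] $\Delta'_{uA,B}:=\Id_W\otimes\Delta_{A,B}$;
\item[(b)] $\Delta'_{vA,B}$ is the unique morphism such that
\begin{equation}\label{vcoprod}
(\Id_W\otimes\Delta'_{vA,B})\circ\gamma=(\gamma\otimes\Id)\circ\Delta_{iA,B};
\end{equation}
\item[(c)] $\Delta'_{vA,uB}$ is $(\gamma\otimes\Id)\circ\Delta_{iA,B}:P_{iAB}\to W\otimes H(P_{iA})\otimes P_B$, followed by the exchange of the first two factors.
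\end{enumerate}

\begin{lemma}\label{splitlemma}
This defines a refinement of $P$, with $\pi=\Id$. Let $\xi:P'_u=W\to W$ be the identity. For all $z:P_{iA}\to W\otimes Y$ and $y:P_B\to Y'$, the morphism $c(z):P'_{vA}\to Y$ satisfies
\begin{equation}\label{factor}
z=\xi\cdot c(z),\qquad c(z\cdot y)=c(z)\cdot y.
\end{equation}
\end{lemma}
\begin{proof}
For triples of $I$-regions, and for triples $(uA,B,C)$, coassociativity follows from that of $P$. For the remaining triples, set
\[
\theta:=(\gamma\otimes\Id\otimes\Id)\circ\Delta_{iA,B,C}:P_{iABC}\to W\otimes H(P_{iA})\otimes P_B\otimes P_C.
\]
By \eqref{vcoprod}, each of the three iterated coproducts $f$ for $(vA,B,C)$ satisfies $(\Id\otimes f)\circ\gamma=\theta$. So all three equal $c(\theta)$.

For $(vA,uB,C)$, each iterated coproduct equals $\theta$, up to the order of the factors. If we first separate $C$, this follows from (c). If we first separate $vA$, it follows from (c) and (a). If we first separate $uB$, it follows from (c) and \eqref{vcoprod}.

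Finally, $\Delta'_{u,vA}=\gamma$, so the first formula of \eqref{factor} is \eqref{adj}. The second holds because, by \eqref{vcoprod},
\[
\bigl(\Id\otimes(c(z)\cdot y)\bigr)\circ\gamma=(\Id\otimes c(z)\otimes y)\circ(\gamma\otimes\Id)\circ\Delta_{iA,B}=z\cdot y.\qedhere
\]
\end{proof}

\subsection{Covering a component}
The objects $H(P_{iA})$ need not be flat. The third operation restores flatness, and will also make $F$ exact.

Let $T$ be a nonempty $I$-region, and assume that $P_A$ is flat for every $I$-region $A$ disjoint from $T$. Let $q:Q\onto P_T$ be an epimorphism. If $S\not\supseteq T$, put $P'_S:=P_S$ and $\pi_S:=\Id$. For the other regions, put
\begin{equation}\label{coverdefn}
P'_{TA}:=P_{TA}\times_{P_T\otimes P_A}(Q\otimes P_A),
\end{equation}
the fiber product of $\Delta_{T,A}$ and $q\otimes\Id$. Call its two projections $\pi_{TA}$ and $\sigma_A$. Then $\pi_{TA}$ is an epimorphism, because $q\otimes\Id$ is one. Also $P'_T=Q$.

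If neither $S_1$ nor $S_2$ contains $T$, put $\Delta'_{S_1,S_2}:=\Delta_{S_1,S_2}\circ\pi_{S_1S_2}$. Otherwise the pair has the form $(TA,B)$, and $P'_B=P_B$ is flat. Hence $P'_{TA}\otimes P_B$ is the fiber product of $P_{TA}\otimes P_B$ and $Q\otimes P_A\otimes P_B$ over $P_T\otimes P_A\otimes P_B$. We define $\Delta'_{TA,B}$ by its two components,
\begin{equation}\label{covercoprod}
\Delta_{TA,B}\circ\pi_{TAB}\qquad\text{and}\qquad(\Id_Q\otimes\Delta_{A,B})\circ\sigma_{AB},
\end{equation}
which are compatible by coassociativity of $P$.

\begin{lemma}\label{coverlemma}
This defines a refinement of $P$.
\end{lemma}
\begin{proof}
By construction, $\pi$ commutes with coproducts and $\Delta'_{S,\varnothing}=\Id$. If no member of a triple contains $T$, its three iterated coproducts are all equal to that of $P$ composed with $\pi$.

For a triple $(TA,B,C)$, the target $P'_{TA}\otimes P_B\otimes P_C$ is again a fiber product, by flatness. By \eqref{covercoprod}, all three iterated coproducts have the components $\Delta_{TA,B,C}\circ\pi_{TABC}$ and $(\Id_Q\otimes\Delta_{A,B,C})\circ\sigma_{ABC}$.
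\end{proof}

\begin{cor}\label{fullsplit}
Let $P$ be flat. After splitting $i=uv$, finitely many coverings yield a flat coalgebra whose component at every region containing $v$ is projective.
\end{cor}
\begin{proof}
After the splitting, the components at regions not containing $v$ are flat, by \eqref{splitdefn}. List the regions $T\supseteq v$ in order of nondecreasing length, and cover each in turn by a projective object. A region disjoint from $T$ does not contain $v$, so its component is flat and is never changed. Thus every covering is allowed.

Covering $T$ changes only the components at regions containing $T$, and so leaves the earlier members of the list unchanged. The result is flat by Lemma \ref{projflat}.
\end{proof}

We call this procedure a \emph{full splitting} of $i$.

\section{Proof of Theorem \ref{mainthm}}\label{proofsec}

\subsection{The ring and the functor}\label{constrsec}
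Begin with the single interval $S_0:=[0,1)$, and the flat coalgebra with $P_{S_0}=W$. Let $x_0:P_{S_0}\to W$ be the identity. In round $n=1,2,\ldots$, do the following:
\begin{enumerate}
\item add the interval $j=[n,n+1)$;
\item fully split $j$;
\item fully split, once, each interval present after step (2).
\end{enumerate}
This gives an infinite sequence of coalgebras, which we call \emph{stages}. Each is obtained from the preceding one by adding, splitting, or covering. Every region is an $I$-region from some stage on. Inside every nonempty region, arbitrarily short intervals are split at arbitrarily late stages.

For a region $S$ and $X\in\cP$, define
\begin{equation}\label{Fdefn}
F_S(X):=\varinjlim\Hom(P_S,X),\qquad F(X):=\bigoplus_{S\neq\varnothing}F_S(X),\qquad R:=\bigoplus_SF_S(\one),
\end{equation}
where the colimit runs over the stages. We say that the elements of $F_S(X)$ are \emph{homogeneous with support $S$}. Their \emph{degree} is the length of $S$. The transition maps are injective, so an identity between elements holds at every stage at which they are defined.

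Define products by \eqref{product} when the supports are disjoint, and as zero otherwise. The resulting pairings $F(X)\times F(Y)\to F(X\otimes Y)$ are natural and associative, and satisfy $y\cdot x=F(\beta)(x\cdot y)$. Hence $R$ is a graded commutative ring, with $R_0=F_\varnothing(\one)=\kk$ and $R_{>0}=F(\one)$, and $F$ is a $\kk$-linear functor to graded $R$-modules. The product induces natural maps $\mu_{X,Y}$ with the compatibilities required in (ii) and (iii).

By Corollary \ref{fullsplit}, for each $S\neq\varnothing$ the object $P_S$ is projective at infinitely many stages. Therefore $F$ is exact. It remains to show that $\mu$ is bijective and that $F$ is fully faithful on $\cA$.

\subsection{Tensor products}
\begin{prop}\label{muprop}
For $X,Y\in\cA$, the map $\mu_{X,Y}$ is an isomorphism.
\end{prop}
\begin{proof}
Both sides of \eqref{mu} are right exact in $X$. Every $X\in\cA$ is the cokernel of a morphism between flat objects of $\cA$, and these are summands of $W$. So it suffices to treat $\mu_{W,Y}$.

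Let $z\in F_S(W\otimes Y)$. At some stage at which $z$ is defined, an interval $i=uv\subseteq S$ is split. Then $z=\xi\cdot c(z)$ by \eqref{factor}, and both factors have nonempty support. This proves surjectivity.

For injectivity, let $t=\sum_\alpha x_\alpha\otimes y_\alpha$ be in the kernel, where $x_\alpha\in F_{S_\alpha}(W)$ and $y_\alpha\in F_{T_\alpha}(Y)$. Each splitting used below is taken at a stage at which all the elements and regions in question are defined.
\begin{enumerate}
\item Suppose that $S_\alpha$ meets $T_\alpha$, and split an interval $i=uv$ in the intersection. The element $c(x_\alpha)\in R$ has support containing $v$, as does $y_\alpha$. Thus
\[
x_\alpha\otimes y_\alpha=\xi\otimes c(x_\alpha)\cdot y_\alpha=0,
\]
and we may discard these terms. The remaining terms with a given union $S_\alpha T_\alpha$ add up to an element of the kernel, since $F(W\otimes Y)$ is a direct sum over supports. So we may assume that $S_\alpha T_\alpha=S$ for all $\alpha$.

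\item We next arrange that the $S_\alpha$ have an interval in common. Split an interval $i=uv\subseteq S$. For each $\alpha$, it lies in $S_\alpha$ or in $T_\alpha$. Choose $\iota:\one\to W$ and $\varepsilon:W\to\one$ with $\varepsilon\circ\iota=\Id$, and put $b:=\varepsilon\circ\xi\in F_u(\one)$. If $i\subseteq T_\alpha$, apply \eqref{factor} to $(\iota\otimes\Id)\circ y_\alpha$ and compose with $\varepsilon\otimes\Id$. This gives $y_\alpha=b\cdot y'_\alpha$, where $y'_\alpha$ has nonempty support $T_\alpha\setminus u$. Replace $x_\alpha\otimes y_\alpha$ by the equal tensor $x_\alpha\cdot b\otimes y'_\alpha$. Now all $S_\alpha$ contain $u$, and still $S_\alpha T_\alpha=S$.

\item Split an interval inside $u$, and let $\xi$ and $c$ refer to this last splitting. By both formulas of \eqref{factor},
\[
t=\xi\otimes\sum_\alpha c(x_\alpha)\cdot y_\alpha=\xi\otimes c\Bigl(\sum_\alpha x_\alpha\cdot y_\alpha\Bigr)=0.\qedhere
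\]
\end{enumerate}
\end{proof}

\subsection{Regular elements}
To prove fullness, we need some control over the later refinements. Let $P$ be an $I$-coalgebra, let $U$ and $B$ be disjoint $I$-regions, and let $a:P_B\to\one$. For every $I$-region $V\subseteq U$, put
\[
m_V:=(\Id\otimes a)\circ\Delta_{V,B}:P_{VB}\to P_V.
\]
Thus $x\cdot a=x\circ m_V$ for $x:P_V\to X$. We say that $a$ is \emph{regular on $U$} if all the $m_V$ are epimorphisms, including $m_\varnothing=a$.

\begin{lemma}\label{reglemma}
Suppose that $a$ is regular on $U$, and that $P'$ is obtained from $P$ by finitely many additions, splittings, and coverings. Then $a$ is regular on $U$ in $P'$, and
\begin{equation}\label{regepi}
(\pi_{VB},m'_V):P'_{VB}\to P_{VB}\times_{P_V}P'_V
\end{equation}
is an epimorphism for every $I$-region $V\subseteq U$.
\end{lemma}
\begin{proof}
Epimorphisms are stable under base change, so the property \eqref{regepi} is preserved by composing refinements. It therefore suffices to consider one operation. Adding an interval changes none of the objects involved.

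Splitting $i=uv$ does not change the components at $I$-regions, so \eqref{regepi} is an isomorphism. New regions inside $U$ appear only if $i\subseteq U$. For these, (a) and \eqref{vcoprod} give
\[
m'_{uA}=\Id_W\otimes m_A,\qquad m'_{vA}=H(m_{iA}),
\]
and both are epimorphisms.

Now consider a covering $q:Q\onto P_T$, with kernel $K$. If $T\not\subseteq V$, then $P'_V=P_V$, and \eqref{regepi} is the epimorphism $\pi_{VB}$. Otherwise write $V=TA$. By \eqref{coverdefn} and right exactness, $\sigma_A$ identifies $\ker\pi_V$ with the image of $K\otimes P_A$ in $Q\otimes P_A$. Likewise, $\sigma_{AB}$ identifies $\ker\pi_{VB}$ with the image of $K\otimes P_{AB}$ in $Q\otimes P_{AB}$. By \eqref{covercoprod},
\[
\sigma_A\circ m'_V=(\Id_Q\otimes m_A)\circ\sigma_{AB}.
\]
Since $m_A$ is an epimorphism, $m'_V$ maps $\ker\pi_{VB}$ onto $\ker\pi_V$. As $\pi_{VB}$ is an epimorphism, so is \eqref{regepi}.

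In either case, $m'_V$ is the composite of \eqref{regepi} with a base change of $m_V$, and hence is an epimorphism.
\end{proof}

\subsection{Fullness}
\begin{lemma}\label{supportlemma}
Every morphism $\phi:F(W)\to F(Y)$ of graded $R$-modules preserves supports.
\end{lemma}
\begin{proof}
Let $G$ be the additive group generated by the characteristic functions $1_S$ of regions. Placing $F_S$ in degree $1_S$ gives $G$-gradings on $R$, $F(W)$, and $F(Y)$. For $d\in G$, the component $\phi_d$ of $\phi$ which shifts this grading by $d$ is again $R$-linear. Since $\phi$ preserves lengths, $\phi_d=0$ unless $\int d=0$.

If $\int d=0$ and $d\neq0$, then $d$ is negative on a nonempty region $V$. For any interval $u$ shorter than $V$, the function $1_u+d$ takes a negative value, so $\phi_d$ kills $F_u(W)$. By \eqref{factor}, these subgroups $F_u(W)$ generate the $R$-module $F(W)$. Hence $\phi_d=0$.
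\end{proof}

\begin{prop}\label{fullprop}
For $X,Y\in\cA$, every morphism $F(X)\to F(Y)$ of graded $R$-modules equals $F(g)$ for a unique $g:X\to Y$.
\end{prop}
\begin{proof}
Both groups of morphisms take cokernels in $X$ to kernels. So, as in Proposition \ref{muprop}, we may replace $X$ by $W$. The element $x_0\in F_{S_0}(W)$ is an epimorphism at every stage. Hence $g$ is determined by $F(g)(x_0)$, which proves uniqueness.

Let $\phi:F(W)\to F(Y)$ be given. It preserves supports by Lemma \ref{supportlemma}. Put $y_0:=\phi(x_0)$, and fix a homogeneous $x\in F(W)$. We will find $g$ such that
\begin{equation}\label{goal}
F(g)(x_0)=y_0,\qquad F(g)(x)=\phi(x).
\end{equation}
The first equation shows that $g$ does not depend on $x$, so this proves $\phi=F(g)$.

Choose a round such that $x$, $\phi(x)$, and $y_0$ are defined on the coalgebra $P$ with which it begins. Let $P'$ be the stage reached by adding the new interval $j$ and splitting it as $j=uv$, before any coverings. Let $e$, $\xi$, and $c$ refer to these two operations. We have $P'_{S_0j}=P_{S_0}$ and $P'_u=W$. Put
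\[
a:=c(x_0\cdot e):P'_{S_0v}\to\one,\qquad\text{so that}\qquad x_0\cdot e=\xi\cdot a.
\]

We claim that $a$ is regular on $u$. At this stage, the only regions in $u$ are $u$ and $\varnothing$. The morphism $m_u=(\Id_W\otimes a)\circ\gamma$ is the epimorphism $x_0:P_{S_0}\to W$. It follows that $W\otimes\coker a=0$. Since $\one$ is a summand of $W$, the morphism $m_\varnothing=a$ is also an epimorphism, as claimed.

Let $P''$ be a later stage at which $\eta:=\phi(\xi)$ is defined, as a morphism $P''_u\to Y$. By $R$-linearity, $y_0\cdot e=\eta\cdot a$. Explicitly,
\[
y_0\circ\pi_{S_0j}=\eta\circ m''_u:P''_{S_0j}\to Y,
\]
where $\pi$ denotes the refinement $P''\to P'$. By Lemma \ref{reglemma},
\[
(\pi_{S_0j},m''_u):P''_{S_0j}\to P_{S_0}\times_WP''_u
\]
is an epimorphism. So $y_0$ and $\eta$ agree on the fiber product of the epimorphisms $x_0:P_{S_0}\to W$ and $\xi:P''_u\to W$. In an abelian category, a cartesian square of epimorphisms is cocartesian. Therefore there is $g:W\to Y$ with
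\[
y_0=g\circ x_0,\qquad\eta=g\circ\xi.
\]

Finally, $x\cdot e=\xi\cdot c(x\cdot e)$ with $c(x\cdot e)\in R$, so
\[
\phi(x)\cdot e=\eta\cdot c(x\cdot e)=F(g)(x)\cdot e.
\]
Both $\phi(x)$ and $F(g)(x)$ are defined on $P$. By \eqref{multe} we may cancel $e$, which gives \eqref{goal}.
\end{proof}

Together with \S\ref{constrsec} and Proposition \ref{muprop}, this proves Theorem \ref{mainthm}.

\section{PBW theorems and restricted Lie algebras}\label{pbwsec}

\subsection{Restricted structures}
Recall that a Lie algebra $\mfh$ over a commutative $\FF_p$-algebra $R$ is \emph{restricted} if it is equipped with a map $x\mapsto x^{[p]}$ such that
\begin{equation}\label{resaxioms}
\ad(x^{[p]})=(\ad x)^p,\qquad(x+y)^{[p]}=x^{[p]}+y^{[p]}+\Lambda_p(x,y),\qquad(rx)^{[p]}=r^px^{[p]}
\end{equation}
for $x,y\in\mfh$ and $r\in R$. Here $\Lambda_p$ is the Lie polynomial over $\FF_p$, homogeneous of degree $p$, whose associative expansion is $(x+y)^p-x^p-y^p$.

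We use Jacobson's theorem \cite[Chapter V, Theorem 11]{Ja}. It states that, over a field, if $(b_\alpha)$ is a basis of a Lie algebra and $(\ad b_\alpha)^p=\ad b'_\alpha$ for some elements $b'_\alpha$, then there is a unique restricted structure with $b_\alpha^{[p]}=b'_\alpha$.

\begin{lemma}\label{reslemma}
Let $R=\bigoplus_SR_S$ be a commutative $\FF_p$-algebra and $\mfh=\bigoplus_{S\neq\varnothing}\mfh_S$ a Lie algebra over $R$, where $S$ runs over a family of sets which contains $\varnothing$ and is closed under finite unions. Suppose that products, scalar multiples, and brackets of elements with supports $S$ and $T$ have support $S\cup T$, and vanish when $S\cap T\neq\varnothing$. Then $\mfh$ admits a restricted structure over $R$.
\end{lemma}
\begin{proof}
For homogeneous $x$ we have $\{x,x\}=0$ and $(\ad x)^2=0$. In particular, the bracket is alternating. Choose an $\FF_p$-basis of homogeneous elements. By Jacobson's theorem, $\mfh$ has a restricted structure over $\FF_p$ which vanishes on this basis. For $S\neq\varnothing$, the subalgebra $\mfh_{\supseteq S}:=\bigoplus_{T\supseteq S}\mfh_T$ is abelian and spanned by basis vectors, so the $p$-th power map vanishes on it.

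Only the last identity of \eqref{resaxioms} remains. Write $r=\sum_Sr_S$, so that $r^p=r_\varnothing^p$. The elements $r_Sx$ commute with one another, and $r_Sx\in\mfh_{\supseteq S}$ for $S\neq\varnothing$. Hence $(rx)^{[p]}=(r_\varnothing x)^{[p]}$.

Now write $x=\sum_Tx_T$. Since $x_T^{[p]}=0$, the second identity expresses $x^{[p]}$ as a homogeneous Lie polynomial of degree $p$ in the $x_T$. The same polynomial in the $r_\varnothing x_T$ gives $(r_\varnothing x)^{[p]}$, which therefore equals $r_\varnothing^px^{[p]}$.
\end{proof}

\subsection{Proof of Theorem \ref{pbwthm}}
We first express the PBW property by finite diagrams, as in \cite[\S5]{Sch}. For $m\geq0$, let $U_m(\g)$ be the cokernel of
\[
\bigoplus_{a+b+2\leq m}\g^{\otimes a}\otimes\g^{\otimes2}\otimes\g^{\otimes b}\longrightarrow\bigoplus_{n=1}^m\g^{\otimes n},
\]
where the map is $\Id\otimes(\Id-\beta-\{\,,\})\otimes\Id$ on each summand. Then $U\g=\one\oplus\varinjlim_mU_m(\g)$. For $1\leq n\leq m$, the natural map from $\g^{\otimes n}$ to $U_m(\g)/\im U_{n-1}(\g)$ factors through the coinvariants $\Sym^n\g$. Put
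\begin{equation}
K_{n,m}(\g):=\ker\bigl(\Sym^n\g\to U_m(\g)/\im U_{n-1}(\g)\bigr).
\end{equation}
Since filtered colimits are exact, the kernel of \eqref{pbwmap} in degree $n$ is the increasing union of the $K_{n,m}(\g)$. So \eqref{pbwmap} is an isomorphism in degree $n$ if and only if $K_{n,m}(\g)=0$ for all $m\geq n$.

Choose a small full tensor subcategory $\cA\subseteq\cC$ which contains $\g$, is closed under kernels and cokernels, and has enough flat objects. Let $R$ and $F$ be as in \eqref{Fdefn}. By Theorem \ref{mainthm}.(ii), $\mfh:=F(\g)$ is a Lie algebra over $R$, with bracket $F(\{\,,\})\circ\mu_{\g,\g}$. A homogeneous element has zero bracket with itself, so skew-symmetry gives $\{x,x\}=0$ for all $x$.

The construction of $K_{n,m}$ uses only positive tensor powers, the symmetry, the bracket, and finite limits and colimits. Hence
\[
K_{n,m}(\mfh)\cong F(K_{n,m}(\g)).
\]
Since $F$ is faithful, this proves (i). Part (ii) is Lemma \ref{reslemma}, applied to the decomposition by supports. \qed

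\begin{rem}
If the bracket of $\g$ comes from a pre-Lie product, then so does that of $\mfh$. Thus, for categories as in Theorem \ref{pbwthm}, the categorical graded PBW theorem of \cite{Sch} follows formally from the case of modules. In the other direction, Etingof's counterexamples in $\Ver_p$ yield counterexamples over commutative rings.
\end{rem}

\appendix
\numberwithin{equation}{section}
\section{A finite restricted counterexample}
The rings of Theorem \ref{mainthm} are never noetherian. For Schedler's question, a finite version of the construction suffices.

We start from the example of \cite[\S5]{Cohn}. Let $\kk_0=\FF_p[a_1,a_2,a_3]/(a_1^p,a_2^p,a_3^p)$, and let $L$ be the $\kk_0$-module with generators $x_1,x_2,x_3$ and relation $a_1x_1=a_2x_2+a_3x_3$. Cohn showed that
\[
w:=\Lambda_p(a_2x_2,a_3x_3)
\]
is a nonzero element of degree $p$ in the free Lie algebra on $L$, whose associative expansion in $L^{\otimes p}$ is zero. Let $\g$ be the quotient of this free Lie algebra by its terms of degree greater than $p$.

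Let $D=\FF_p[t_1,\ldots,t_{2p}]/(t_1^2,\ldots,t_{2p}^2)$, with maximal ideal $D^+$, and put
\[
R:=\kk_0\otimes_{\FF_p}D,\qquad\mfh:=\g\otimes_{\FF_p}D^+.
\]

\begin{prop}
The finite Lie algebra $\mfh$ is restricted over the finite local ring $R$, and the map $\mfh\to U_R\mfh$ is not injective.
\end{prop}
\begin{proof}
Lemma \ref{reslemma} applies, with the subsets of $\{1,\ldots,2p\}$ as supports.

Put $s_i:=t_{2i-1}t_{2i}$. For $l,l'\in L$, we have in $\mfh\otimes_R\mfh$
\[
ls_1\otimes l's_2=lt_1\otimes l't_2t_3t_4=lt_1t_3t_4\otimes l't_2=ls_2\otimes l's_1,
\]
and similarly for any two of the $s_i$. Hence the $\kk_0$-linear map
\[
\psi:L^{\otimes p}\to U_R\mfh,\qquad l_1\otimes\cdots\otimes l_p\mapsto(l_1s_1)\cdots(l_ps_p),
\]
does not change when the $s_i$ are permuted. It therefore takes the expansion of any iterated bracket of $l_1,\ldots,l_p$ to the same bracket of $l_1s_1,\ldots,l_ps_p$. So the image of the nonzero element $ws_1\cdots s_p\in\mfh$ in $U_R\mfh$ is obtained by applying $\psi$ to the expansion of $w$, and is zero.
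\end{proof}

We end with a question. Flatness entered the proof of Theorem \ref{mainthm} through the adjoint $H$ and through Lemma \ref{coverlemma}. If exactness of $F$ is weakened to right exactness, does every small tensor category embed into the graded modules over a commutative ring?

\begin{thebibliography}{Del02}

\bibitem[Bar78]{Bar}
M.~G. Barratt, \emph{Twisted Lie algebras}, Geometric applications of homotopy theory, Lecture Notes in Math., vol. 658, Springer, 1978, pp.~9--15.

\bibitem[Coh63]{Cohn}
P.~M. Cohn, \emph{A remark on the Birkhoff-Witt theorem}, J. London Math. Soc. \textbf{38} (1963), 197--203.

\bibitem[Del90]{De90}
P.~Deligne, \emph{Cat\'egories tannakiennes}, The Grothendieck Festschrift, Vol.~II, Progr. Math., vol.~87, Birkh\"auser, 1990, pp.~111--195.

\bibitem[Del02]{De02}
P.~Deligne, \emph{Cat\'egories tensorielles}, Mosc. Math. J. \textbf{2} (2002), 227--248.

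\bibitem[Del07]{De07}
P.~Deligne, \emph{La cat\'egorie des repr\'esentations du groupe sym\'etrique $S_t$, lorsque $t$ n'est pas un entier naturel}, Algebraic groups and homogeneous spaces, Tata Inst. Fund. Res., 2007, pp.~209--273.

\bibitem[Eti18]{Et}
P.~Etingof, \emph{Koszul duality and the PBW theorem in symmetric tensor categories in positive characteristic}, Adv. Math. \textbf{327} (2018), 128--160, arXiv:1603.08133.

\bibitem[Fre64]{Fr}
P.~Freyd, \emph{Abelian categories}, Harper \& Row, 1964.

\bibitem[GR03]{GR}
O.~Gabber and L.~Ramero, \emph{Almost ring theory}, Lecture Notes in Math., vol. 1800, Springer, 2003, arXiv:math/0201175.

\bibitem[Hai02]{Hai}
Ph\`ung H\^o Hai, \emph{An embedding theorem for abelian monoidal categories}, Compositio Math. \textbf{132} (2002), 27--48, arXiv:math/0004160.

\bibitem[Jac62]{Ja}
N.~Jacobson, \emph{Lie algebras}, Interscience, 1962.

\bibitem[Joy86]{Jo}
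A.~Joyal, \emph{Foncteurs analytiques et esp\`eces de structures}, Combinatoire \'enum\'erative, Lecture Notes in Math., vol. 1234, Springer, 1986, pp.~126--159.

\bibitem[KS06]{KS}
M.~Kashiwara and P.~Schapira, \emph{Categories and sheaves}, Grundlehren Math. Wiss., vol. 332, Springer, 2006.

\bibitem[Kem91]{Ke}
A.~R. Kemer, \emph{Ideals of identities of associative algebras}, Transl. Math. Monogr., vol.~87, Amer. Math. Soc., 1991.

\bibitem[Mit64]{Mi}
B.~Mitchell, \emph{The full imbedding theorem}, Amer. J. Math. \textbf{86} (1964), 619--637.

\bibitem[OG08]{OG}
J.-M. Oudom and D.~Guin, \emph{On the Lie enveloping algebra of a pre-Lie algebra}, J. K-Theory \textbf{2} (2008), 147--167.

\bibitem[Sch09]{Sch}
T.~Schedler, \emph{Connes-Kreimer quantizations and PBW theorems for pre-Lie algebras}, arXiv preprint, 2009, version of March 23, 2010.

\bibitem[Sto93]{St}
C.~R. Stover, \emph{The equivalence of certain categories of twisted Lie and Hopf algebras over a commutative ring}, J. Pure Appl. Algebra \textbf{86} (1993), 289--326.

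\end{thebibliography}
\end{document}
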